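\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Ao}{\mathcal{A}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Do}{\mathcal{D}}
\newcommand{\Eo}{\mathcal{E}}
\newcommand{\Io}{\mathcal{I}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\KK}{\mathbf{K}}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Df}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\begin{document}

\title[Multisummable solutions of the Goursat problem]{Multisummable solutions of the Goursat problem for general partial differential equations with constant coefficients}
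\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise multisummable solutions of the Goursat problem for an arbitrary linear operator with constant coefficients in two complex variables, assuming only the Fredholm property in a Gevrey space. The relevant levels and directions are generated by repeated reflections between the two axes, and the levels need not be slopes of the Newton polygon.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns formal solutions of the Goursat problem
\begin{equation}
\label{eq:goursat}
\left\{
\begin{array}{l}
P(\partial_t,\partial_z)u(t,z)=f(t,z)\\
u(t,z)-v(t,z)=O(t^jz^{\alpha}),
\end{array}
\right.
\end{equation}
where $P$ is a polynomial and $t,z$ are complex variables.

Classical existence theorems for (\ref{eq:goursat}) require a spectral condition (see \cite{W}), and Leray \cite{Le} found that small divisors can appear without it. The exact condition for the Fredholm property in the Gevrey space $\Oo[[t]]_s$ is due to Miyake and Yoshino \cite{MY}.

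For the Cauchy problem, summability was characterised by Lutz, Miyake and Sch\"afke \cite{LMS} in the case of the heat equation. General operators with constant coefficients were treated by Balser \cite{B04} and Michalik \cite{Mi10,Mi17}. There the levels of multisummability are the slopes of the Newton polygon.

For the Goursat problem the question was taken up by Michalik \cite{Mi21}, and we know of no later work on it. He assumes that $P$ is in normal form with respect to $\partial_t$, that the Newton polygon has a single positive slope $K$, and that the leading coefficients of the corresponding characteristic roots have arguments in $\eta+\frac{2\pi}{p}\ZZ$. His main theorem \cite[Theorem 4]{Mi21} states a sufficient condition for $K$-summability. He leaves two problems open: the case of several slopes, and conditions for multisummability for general operators.

We solve both problems. We keep only the Fredholm condition, and obtain necessary and sufficient conditions (Theorem \ref{th:main}), as well as sufficient conditions of the type used in \cite{Mi21} (Theorem \ref{th:suff}). The answer differs from that for the Cauchy problem, because singularities are reflected back and forth between the axes $t=0$ and $z=0$. This has three consequences.

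First, reflections create new levels. The operator $(\partial_t-\partial_z^3)(\partial_t-\partial_z^6)$ has slopes $1/5$ and $1/2$, but a solution with rational data needs the levels $1/2$ and $2$. Two slopes can produce arbitrarily many levels (Example \ref{ex:levels}).

Second, reflections rotate directions. For this reason \cite[Theorem 4]{Mi21} does not hold as stated when $p=2$ (Example \ref{ex:directions}). The data must be controlled in all the $t$-directions $d+2\pi n/p$, and not only in the direction $d$. Corollary \ref{co:one} contains the corrected statement.

Third, if the angles of rotation are incommensurable with $\pi$, then a solution with rational data may be summable in no direction. Theorem \ref{th:opt} shows, for every uniquely solvable Fredholm problem, that neither the new levels nor the rotated directions can be omitted.

Our method differs from that of \cite{Mi21}. We reduce (\ref{eq:goursat}) to a functional equation in one variable by the kernel method, known from lattice walks and linear recurrences \cite{BP,FIM}. The simplest equation of this type appears in \cite[Example 1]{Mi21}. We use the definition of multisummability of Malgrange and Ramis \cite{MR}, and, in the spirit of Ramis and Sibuya \cite{RS}, we solve the equation in exponentially small functions. Lemma \ref{le:trace}, which recovers the solution from its traces on $z=0$, is modelled on the criterion of Balser and Loday-Richaud \cite{BL} for the heat equation.

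Sections 2 and 3 fix the notation and the facts on multisummability. In Section 4 we define the reflections, and in Section 5 we derive the functional equation. Section 6 contains the two crucial lemmas. The main results are proved in Section 7, and their optimality in Section 8.

\section{Notation}
Sectors lie on the Riemann surface of the logarithm, and $S_d$ is an infinite open sector of unspecified opening bisected by $d\in\RR$. For a closed $2\pi$-periodic set $T\subseteq\RR$, we write $\hat S_T\subseteq\CC$ for a union of a disc about $0$ and of sectors $S_d$, $d\in T$. A germ belongs to $\Oo^{K_1,K_2}(\hat S_T\times\hat S_\Sigma)$ if it continues holomorphically to some such product with a bound $C\exp(C|t|^{K_1}+C|z|^{K_2})$. The class $\Oo^K(\hat S_T)$ is defined in the same way.

The coefficient space $\EE$ is either $\CC^n$ or the space $\Oo$ of bounded holomorphic functions of $z$ on a disc about $0$, which we are free to shrink.

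A \emph{series} is a formal Puiseux series $F=\sum F_n\tau^n$, where $F_n\in\EE$ and $n\in\kappa^{-1}\ZZ$ is bounded below. It has \emph{(Gevrey) order} $a\geq0$ if $\|F_n\|\leq C^{n+1}\Gamma(1+an)$ for $n\geq0$. Power series in $t$ of order $s$ form the space $\EE[[t]]_s$. We put
$$\Bo^aF(\xi):=\sum_{n\geq0}\frac{F_n\xi^n}{\Gamma(1+an)}.$$
Let $\chi$ be a convergent scalar series with leading term $c\tau^\rho$, $\rho>0$. We write $\chi\sim c\tau^\rho$ and fix a value of $\arg c$. Then $\chi$ sends the direction $\theta$ to $\chi_*\theta:=\rho\theta+\arg c$.

Throughout, $s>0$, $q=1+s$ and $K=1/s$. For $u=\sum_k u_kt^k/k!$ the modified Borel transform and the formal Laplace transform are
$$\Bo_su:=\sum_k\frac{u_kt^k}{\Gamma(1+qk)},\qquad \Lo u:=\sum_ku_k\tau^{k+1}.$$

\section{Formal power series: Gevrey order and multisummability}
In this section we recall multisummability in the form given in \cite{MR}, allowing the summation process to stop at a prescribed order.

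For $\theta\in\RR$ consider germs of $\EE$-valued holomorphic functions on sectors $\{|\arg\tau-\theta|<\varepsilon,\ |\tau|<\varepsilon\}$. For $\EE=\Oo$ the disc in $z$ may depend on the germ. The germs which are $O(|\tau|^{-C})$ for some $C$ form a sheaf $\Ao$ on $\RR$. For $a>0$, those which are $O(\exp(-c|\tau|^{-1/a}))$ for some $c>0$ form a subsheaf $\Eo_a$, and we put $\Eo_0:=0$. A section of $\Ao/\Eo_a$ over a compact interval is thus represented by finitely many functions on overlapping sectors, with differences in $\Eo_a$. Let
$$I_a(d):=[d-\pi a/2,\ d+\pi a/2].$$

\begin{itemize}
\item[(F1)] (Ramis--Sibuya and Cauchy--Heine; \cite[Chapter 7]{B00}, \cite{LR}.) Asymptotic expansion is a bijection from the $2\pi\kappa$-periodic sections of $\Ao/\Eo_a$ over $\RR$ onto the series in $\tau^{1/\kappa}$ of order $a$. We write $[F]_a$ for the section corresponding to $F$. Germs in $\Eo_a$ prescribed at finitely many directions, distinct modulo $2\pi\kappa$, are the differences of consecutive representatives of some $[F]_a$.
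\item[(F2)] (Relative Watson lemma; \cite{MR}, \cite[Chapter 7]{LR}.) If $\EE=\CC^n$ and $a>b\geq0$, then $\Eo_a/\Eo_b$ has no nonzero section over $I_a(d)$.
\item[(F3)] (\cite[Sections 5.8 and 6.5]{B00}.) A series $F$ is $1/a$-summable in the direction $d$ if and only if $\Bo^aF$ converges and continues to some $S_d$ with exponential growth of order at most $1/a$. Here $\Gamma(1+an)$ may be replaced by $\Gamma(1+(a+1)n)/\Gamma(1+n)$.
\end{itemize}

\begin{Df}
Let $A\subset(0,\infty)$ be finite and $b\geq0$. Let $a_1>\dots>a_r$ be the elements of $A$ greater than $b$, and put $a_{r+1}:=b$. We write $F\in\So_A(d,b)$ if $F$ has order $a_1$ and there is a \emph{chain} $F_0=[F]_{a_1},F_1,\dots,F_r$, where for $i\geq1$ the member $F_i$ is a section of $\Ao/\Eo_{a_{i+1}}$ over $I_{a_i}(d)$ which reduces to $F_{i-1}$ modulo $\Eo_{a_i}$.
\end{Df}

For $r=0$ this only says that $F$ has order $b$. For $b=0$ it is the definition of multisummability in the direction $d$ with the levels $1/a_1,\dots,1/a_r$.

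\begin{Lem}
\label{le:basic}
\begin{enumerate}
\item[(a)] For $\EE=\CC^n$ the chain is unique.
\item[(b)] $\So_A(d,b)$ is a linear space, stable under $\partial_\tau$, $\partial_z$, restriction to $z=0$ and multiplication by convergent series. It contains $\So_{A'}(d,b')$ if $b'\leq b$ and $A'\cap(b,\infty)\subseteq A$.
\item[(c)] If $\chi\sim c\tau^\rho$ and $F\in\So_A(\chi_*d,\rho b)$, then $F\circ\chi\in\So_{A/\rho}(d,b)$.
\item[(d)] Let $\EE=\CC^n$ and let $F\in\So_A(d,b)$ have order $a$, where $a_i\geq a>a_{i+1}$. Then $F\in\So_{\{a\}}(\theta,a_{i+1})$ for $|\theta-d|\leq\pi(a_i-a)/2$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (a) follows from (F2). The operations in (b) act on the sheaves, and the inclusion is obtained by restricting and reducing the members of a chain. Part (c) holds because $\chi_*$ maps $I_{a/\rho}(d)$ onto $I_a(\chi_*d)$ and composition maps $\Eo_a$ into $\Eo_{a/\rho}$. In (d), by uniqueness of chains $F_i$ reduces to $[F]_a$ modulo $\Eo_a$, and $I_a(\theta)\subseteq I_{a_i}(d)$.
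\end{proof}

The next lemma adapts standard results, in particular Balser's decomposition theorem (see \cite{B00,MR}), to the case $b>0$.

\begin{Lem}
\label{le:borel}
\begin{enumerate}
\item[(a)] $F\in\So_A(d,b)$ if and only if $F$ is a sum of series in $\So_{\{a_i\}}(d,0)$, $1\leq i\leq r$, and of a series of order $b$.
\item[(b)] For $a>b$, $F\in\So_{\{a\}}(d,b)$ if and only if $\Bo^aF$ converges and continues to some $S_d$ with exponential growth of order at most $1/(a-b)$.
\item[(c)] If $\EE=\CC^n$ and $F\in\So_A(d,b)$ for every $d$, then $F$ has order $b$.
\item[(d)] Let $u\in\EE[[t]]$, $A\subset(1,\infty)$ and $b\geq1$. Then $\Lo u\in\So_A(d,b)$ if and only if $u\in\So_{A-1}(d,b-1)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Sufficiency follows from Lemma \ref{le:basic}(b). Conversely, enlarge $\kappa$ so that $2\kappa>a_1$. By (F1) there is $F'$ of order $a_2$ such that $F_1-[F']_{a_2}$ is represented over $I_{a_1}(d)$ by a single function $h$. Then $F-F'\in\So_{\{a_1\}}(d,0)$, and the sections $F_i-h$, $i\geq2$, form a chain for $F'$. We conclude by induction on $r$.

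(b) By (F3) we may assume $b>0$. Necessity follows from (a) and (F3), since $\Bo^a$ maps a series of order $b$ to an entire function of $\xi^{1/\kappa}$ with growth of order at most $1/(a-b)$. For sufficiency, discard the negative powers of $F$, put $B=\Bo^aF$ and consider
\begin{equation}
\label{eq:trunc}
\int_0^{e}B(\xi)\exp\big(-(\xi/\tau)^{1/a}\big)\,d(\xi/\tau)^{1/a}
\end{equation}
for $\arg\tau$ near $\theta$. The \emph{short} end points $e=\varepsilon e^{i\theta}$ give the usual representatives of $[F]_a$. For $\theta\in I_a(d)$ choose a direction $\phi$ inside $S_d$ with $|\phi-\theta|<\pi a/2$, and call $e=\varepsilon e^{i\phi}(e^{-i\theta}\tau)^{1-a/b}$ a \emph{long} end point. For $|\xi|\leq|e|$ we have
$$|\xi|^{1/(a-b)}\leq\varepsilon^{b/(a(a-b))}|\xi/\tau|^{1/a}.$$
So for small $\varepsilon$ the product of $B$ and the exponential is $O(\exp(-c|\xi/\tau|^{1/a}))$ on the segment $[0,e]$. The same bound holds on a path joining two end points, made of an arc at the smaller radius and a radial segment. At a long end point $|\xi/\tau|^{1/a}\asymp|\tau|^{-1/b}$. Hence a change of end point changes (\ref{eq:trunc}) by an element of $\Eo_a$, and by an element of $\Eo_b$ if both end points are long. The long end points therefore define $F_1$.

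(c) By (b) and compactness, $\Bo^{a_1}F$ is entire in $\xi^{1/\kappa}$ with growth of order at most $1/(a_1-a_2)$. So $F$ has order $a_2$. We repeat the argument using Lemma \ref{le:basic}(d).

(d) Extend $\tau^{-1}\Lo$ to series with nonnegative exponents by $t^n/\Gamma(1+n)\mapsto\tau^n$. This bijection raises Gevrey orders by one. By (F3) and (b) it identifies $\So_{\{a-1\}}(d,0)$ with $\So_{\{a\}}(d,1)$. Now apply (a) in both directions.
\end{proof}

For $A\subset(1,\infty)$ put $\KK(A):=\{1/(a-1)\colon a\in A\}$. By (d), $u$ is $\KK(A)$-summable in the direction $d$ exactly when $\Lo u\in\So_A(d,1)$. By (a) and (d), $\Lo u\in\So_A(d,b)$ means that $u$ is multisummable up to a remainder of order $b-1$.

\begin{Rem}
\label{re:sing}
Let $\EE=\CC^n$ and let $F$ have order $q$. If $F\in\So_A(d,1)$ for some $A$, then $\Bo^qF$ continues along the ray $\arg\xi=d$. Indeed, we may add $q$ to $A$ and use Lemmas \ref{le:basic}(d) and \ref{le:borel}(b). So a singular point on this ray excludes multisummability with any levels.
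\end{Rem}

\begin{Lem}
\label{le:two}
Let $G=\sum_{k,\beta\geq0} G_{k\beta}\tau^k\sigma^\beta$ and suppose that
$$B(\xi,\eta):=\sum_{k,\beta}\frac{G_{k\beta}\xi^k\eta^\beta}{\Gamma(1+qk)\beta!}\in\Oo^{K,qK}(\hat S_T\times\hat S_\Sigma).$$
Let $\chi\sim c\tau^\mu$, $\omega\sim c'\tau^\nu$ and $b\geq\max\{1/\mu,1/(q\nu)\}$. Assume that $\chi_*d\in T$ if $q/\mu>b$, and that $\omega_*d\in\Sigma$ if $1/\nu>b$. Then $G(\chi(\tau),\omega(\tau))\in\So_{\{q/\mu,1/\nu\}}(d,b)$, and the same holds for all partial derivatives of $G$.
\end{Lem}
\begin{proof}
Apply (\ref{eq:trunc}) to $B$ in both variables, with the pair of orders $(q,1)$ for $\xi,\tau$ and $(1,1/q)$ for $\eta,\sigma$. The corresponding growth orders are $K$ and $qK$. So the integrand, apart from the differentials, is $O(\exp(-c|\xi/\tau|^{1/q}-c|\eta/\sigma|))$.

Now substitute $(\chi(\tau),\omega(\tau))$ for $(\tau,\sigma)$. A change of the end point in $\xi$ gives an error in $\Eo_{q/\mu}$, and in $\Eo_{1/\mu}\subseteq\Eo_b$ if both end points are long. A change in $\eta$ gives an error in $\Eo_{1/\nu}$, and in $\Eo_{1/(q\nu)}\subseteq\Eo_b$ if both are long. With short end points the integral has the expansion $G(\chi,\omega)$ and gives $F_0$. We obtain the rest of the chain by using long end points in $\xi$ over $I_{q/\mu}(d)$ if $q/\mu>b$, and in $\eta$ over $I_{1/\nu}(d)$ if $1/\nu>b$.

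Finally, $\tau\partial_\tau$ and $\sigma\partial_\sigma$ act on $B$ as $\xi\partial_\xi$ and $\eta\partial_\eta$, which preserve the hypothesis.
\end{proof}

\section{Fredholm property and reflections}
In this section we state the standing assumption and describe the levels and directions which it generates.

Let $P(\lambda,\zeta)=\sum a_{l\gamma}\lambda^l\zeta^\gamma\neq0$ have degree $M$ in $\lambda$ and $N$ in $\zeta$. Let $P_s$ be the sum of its terms of maximal weight $ql+\gamma$. We assume that $f\in\Oo[[t]]_s$ and that $v$ is the Goursat data, that is,
$$v=\sum_{k<j}\varphi_k(z)\frac{t^k}{k!}+\sum_{\beta<\alpha}\psi_\beta(t)\frac{z^\beta}{\beta!}-v_0(t,z).$$
Here $\varphi_k=\partial_t^ku(0,\cdot)\in\Oo$, $\psi_\beta=\partial_z^\beta u(\cdot,0)\in\CC[[t]]_s$, and the polynomial $v_0$ is the common part of the two sums. Our standing assumption is the following.
\begin{itemize}
\item[(H)] The weight $qj+\alpha$ is that of $P_s$, and for some $R>0$ the polynomial $P_s(\lambda,1)$ has no zero on $|\lambda|=R$ and exactly $j$ zeros in $|\lambda|<R$.
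\end{itemize}
Only for existence and uniqueness do we need a second condition.
\begin{itemize}
\item[(T)] All finite sections of the Toeplitz matrix with symbol $x^jP_s(1/x,1)$ are invertible.
\end{itemize}

\begin{Th}[{\cite[Theorem 0]{MY}; see also \cite[Theorem 1]{Mi21}}]
\label{th:MY}
Let $(j,\alpha)$ lie in the convex hull of the exponents of $P_s$. Then (H) is equivalent to the Fredholm property, with index zero, of $P\partial_t^{-j}\partial_z^{-\alpha}$ on the Banach spaces of weight $1/R$ associated with $\Oo[[t]]_s$. Under (H) and (T) the problem (\ref{eq:goursat}) has a unique solution in $\Oo[[t]]_s$. Condition (T) holds if $(j,\alpha)$ is an end point of this convex hull.
\end{Th}

\begin{Lem}
\label{le:roots}
For large $|\zeta|$, exactly $M-j$ roots of $P(\cdot,\zeta)$ satisfy $|\lambda|>R|\zeta|^q$. For large $|\lambda|$, exactly $N-\alpha$ roots of $P(\lambda,\cdot)$ satisfy $|\lambda|<R|\zeta|^q$. In both cases no root gives equality.
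\end{Lem}
\begin{proof}
On $|\lambda|=R|\zeta|^q\to\infty$ we have $P=\lambda^j\zeta^\alpha(h(\lambda\zeta^{-q})+o(1))$, where $h(x)=x^{-j}P_s(x,1)$. By (H), $h$ has a continuous, hence bounded, logarithm on $|x|=R$. So the winding numbers of $P$ along the circles in $\lambda$ and in $\zeta$ are $j$ and $\alpha$.
\end{proof}

We call the $M-j$ roots $\lambda_i(\zeta)\sim\lambda_i\zeta^{q_i}$ of the lemma \emph{fast}, and the other roots of $P(\cdot,\zeta)$ \emph{slow}. We call the $N-\alpha$ roots $\zeta_m(\lambda)$ \emph{large}. They are the branches of the inverse functions of the slow roots $\lambda_m(\zeta)\sim\lambda_m\zeta^{q_m}$ with $q_m>0$. The index $i$ will run over the distinct fast roots, and $m$ over the distinct large roots. We have $q_m\leq q\leq q_i$, and $|\lambda_m|<R<|\lambda_i|$ if $q_m=q_i$. The positive slopes of the Newton polygon are the numbers $1/(q'-1)$, where $q'>1$ is the exponent of a root.

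From now on $\tau=1/\lambda$ and $\sigma=1/\zeta$. In these variables the roots become
$$\tau_i(\sigma)\sim\sigma^{q_i}/\lambda_i,\qquad\sigma_m(\tau)\sim(\lambda_m\tau)^{1/q_m}.$$

\begin{Df}
The \emph{reflections} are the convergent series $\chi_{mi}:=\tau_i\circ\sigma_m\sim c\tau^\rho$. The number $\rho=q_i/q_m\geq1$ is the \emph{exponent} of $\chi_{mi}$.
\end{Df}

A reflection acts on directions by $\theta\mapsto\rho(\theta+\arg\lambda_m)-\arg\lambda_i$. If $\rho=1$, then $c=\lambda_m/\lambda_i$, so $|c|<1$. Let $\GG\subseteq\RR$ be the closed group generated by $2\pi$ and the numbers $\arg c$ for the reflections of exponent $1$. Either $\GG=\frac{2\pi}{p}\ZZ$ for some $p$, or $\GG=\RR$.

\begin{Df}
A finite set $A\subset(1,q]$ is \emph{admissible} if it contains $q$ and all $q_m>1$, and if $a/\rho\in A$ whenever $a\in A$, $\rho$ is the exponent of a reflection and $a/\rho>1$.

For $d\in\RR$ let $(\Theta_b)_{1\leq b<q}$ be the smallest family of closed $2\pi$-periodic sets such that $d\in\Theta_1$ and $\chi_*\Theta_b\subseteq\Theta_{\rho b}$ for every reflection $\chi$ whose exponent satisfies $\rho b<q$. The \emph{orbit} of $d$ is
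$$\Do(d):=\{(\theta,b)\colon\theta\in\Theta_b\}.$$
We write $\So_A(\Do(d))$ for the intersection of the spaces $\So_A(\theta,b)$ over $(\theta,b)\in\Do(d)$.
\end{Df}

Only finitely many products of exponents are smaller than $q$. Hence there is a smallest admissible set $A_P$, and only finitely many $\Theta_b$ are nonempty. A closed subsemigroup of the circle is a group, so $\Theta_b+\GG=\Theta_b$ and $\Theta_1=d+\GG$. If $\GG\neq\RR$, then $\Do(d)$ is finite modulo $2\pi$, because the exponents are rational.

\section{The functional equation}
In this section we derive an equation for the traces on $z=0$ of a solution $u\in\Oo[[t]]_s$ of (\ref{eq:goursat}).

For $w=\sum w_{k\beta}t^kz^\beta/(k!\beta!)$ put $\Lo_2w:=\sum w_{k\beta}\tau^{k+1}\sigma^{\beta+1}$. Then $\Lo_2(Pw)$ consists of those terms of $P(\lambda,\zeta)\Lo_2w$ which have negative powers of both $\lambda$ and $\zeta$.

Take $w=u-v$ and $G:=\Lo_2(f-Pv)$. The series $\Lo_2w$ is divisible by $\tau^{j+1}\sigma^{\alpha+1}$, and by (H) no term of $P$ has both $l>j$ and $\gamma>\alpha$. Therefore
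\begin{equation}
\label{eq:kernel}
P(\lambda,\zeta)\Lo_2w=G+X+Z,\qquad X=\sum_{\gamma<N-\alpha}X_\gamma(\tau)\zeta^\gamma,\quad Z=\sum_{l<M-j}Z_l(\sigma)\lambda^l,
\end{equation}
with power series $X_\gamma$ and $Z_l$. Writing $P=\sum_\gamma p_\gamma(\lambda)\zeta^\gamma$, we find
\begin{equation}
\label{eq:traces}
X_\gamma=\sum_{\alpha\leq\beta<N-\gamma}p_{\gamma+\beta+1}(\lambda)\,\Lo\big(\partial_z^\beta w(\cdot,0)\big).
\end{equation}
This system is triangular with diagonal entries $p_N\neq0$. We identify $X$ with the vector $(X_\gamma)$. It has order $q$.

For $F\in\CC[[\tau,\sigma]][\lambda,\zeta]$ let $\Io_\zeta F$ be the Hermite interpolation polynomial of $F$ in $\zeta$ at the large roots, counted with multiplicity. It has degree less than $N-\alpha$. The substitutions $\sigma=\sigma_m(\tau)$ make sense because $q_m>0$. The coefficients lie in $\CC((\tau))$, because monodromy permutes the large roots. In the same way $\Io_\lambda F$ interpolates $F$ in $\lambda$ at the fast roots. Put
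$$\Ro:=\Io_\zeta\Io_\lambda,\qquad Y:=\Io_\zeta(\Io_\lambda G-G).$$
Thus $Y$ is obtained from $f$ and $v$ by finitely many differentiations, substitutions and linear operations.

\begin{Prop}
The vector $X$ satisfies
\begin{equation}
\label{eq:functional}
X-\Ro X=Y.
\end{equation}
\end{Prop}
\begin{proof}
Both interpolation operators annihilate multiples of $P$, while $\Io_\zeta X=X$ and $\Io_\lambda Z=Z$. So (\ref{eq:kernel}) gives
\begin{equation}
\label{eq:pair}
X=-\Io_\zeta(G+Z),\qquad Z=-\Io_\lambda(G+X).
\end{equation}
It remains to eliminate $Z$.
\end{proof}

Hermite's formula splits $\Io_\zeta$ and $\Io_\lambda$ into the contributions of the individual roots. Accordingly, on polynomials in $\zeta$ of degree less than $N-\alpha$,
\begin{equation}
\label{eq:R}
\Ro=\sum_{m,i}\Ro_{mi},\qquad \Ro_{mi}X=\sum_{l\leq L}C_{mil}(\tau)\,(\partial_\tau^lX)\circ\chi_{mi},
\end{equation}
where the $C_{mil}$ are matrices of convergent series. Let $\Ro_1$ be the sum of the terms whose reflection has exponent $1$.

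\section{Crucial lemmas}
In this section we show that multisummability passes from $Y$ to $X$ and from $X$ to $u$. Both proofs construct a chain one member at a time by the following observation.

\begin{Rem}
\label{re:lift}
Let $a>a'$. Let $\Lambda$ be a linear sheaf morphism which preserves $\Eo_a$ and $\Eo_{a'}$ and is bijective on the stalks of $\Eo_a/\Eo_{a'}$. Let $U$ be a section of $\Ao/\Eo_a$, and let $F$ be a section modulo $\Eo_{a'}$ which reduces to $\Lambda U$. Then there is a unique section $U'$ of $\Ao/\Eo_{a'}$ which reduces to $U$ and satisfies $\Lambda U'=F$. Indeed, in each stalk a representative of $U$ can be corrected by an element of $\Eo_a$, uniquely modulo $\Eo_{a'}$. By uniqueness the corrected germs glue.
\end{Rem}

\begin{Lem}
\label{le:trace}
Let $A$ be admissible, $1\leq b<q$, and let $U\in\Oo[[\tau]]$ have order $q$. If $P(\lambda,\partial_z)U$ and $\partial_z^\beta U(\tau,0)$, $\beta<N$, belong to $\So_A(d,b)$, then so does $U$.
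\end{Lem}
\begin{proof}
We factorise $P(\lambda,\partial_z)$ as $p_N(\lambda)$ times $N$ operators $\Lambda=\partial_z-\zeta(\lambda)$, and remove the factors one at a time. The value at $z=0$ of each intermediate series is a combination of the given traces with convergent coefficients. So it suffices to prove the following: if a series $U$ has order $q$ and $\Lambda U,\,U(\tau,0)\in\So_A(d,b)$, then $U\in\So_A(d,b)$.

If $\zeta=\zeta_m$ is large, put $e=q_m$, so that $|\zeta|\asymp|\tau|^{-1/e}$. Otherwise put $e=q$, so that $\zeta=O(|\tau|^{-1/e})$. Since $e\in A$ or $e\leq1$, any two consecutive orders $a=a_k>a'=a_{k+1}$ satisfy $a\leq e$ or $a'\geq e$.

Suppose $a\leq e$. The solution with $\Lambda U=F$ and $U(\tau,0)=h$ is
$$U=e^{\zeta z}h+\int_0^ze^{\zeta(z-x)}F(\tau,x)\,dx.$$
For small $|z|$ the exponentials are absorbed by the decay of $h$ and $F$. So $U\mapsto(\Lambda U,U|_{z=0})$ is bijective on the stalks of $\Eo_a$ and of $\Eo_{a'}$, and hence on the quotient.

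Suppose $a'\geq e$. Then the root is large. At a given direction choose a small $z_0\neq0$ such that $\operatorname{Re}\zeta(z-z_0)\leq-c|\zeta|$ for $z$ near $0$. Put $JF:=\int_{z_0}^ze^{\zeta(z-x)}F(\tau,x)\,dx$. The exponential has modulus at most $1$ on the segment, so $J$ preserves $\Eo_a$ and $\Eo_{a'}$. Moreover $\Lambda JF=F$ and
$$U-J\Lambda U=e^{\zeta(z-z_0)}U(\tau,z_0)\in\Eo_e\subseteq\Eo_{a'}.$$
So $\Lambda$ itself is bijective on the stalks of $\Eo_a/\Eo_{a'}$.

Let $(F_k)$ and $(h_k)$ be chains for $\Lambda U$ and $U(\tau,0)$. Suppose that $U_0=[U]_q,\dots,U_{k-1}$ have been constructed with $\Lambda U_l=F_l$. By Lemma \ref{le:basic}(a), $U_{k-1}|_{z=0}=h_{k-1}$. Remark \ref{re:lift} now gives $U_k$, from $(F_k,h_k)$ in the first case and from $F_k$ in the second.
\end{proof}

\begin{Lem}
\label{le:neumann}
Let $0<b<\max A$ and let $X$ be a vector series of order $\max A$. If $X-\Ro_1X\in\So_A(\theta,b)$ for all $\theta\in d+\GG$, then $X\in\So_A(\theta,b)$ for all these $\theta$.
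\end{Lem}
\begin{proof}
\textit{Step 1. Families.} Consider families $(x_h)_{h\in\GG}$, where $x_h$ is holomorphic on a sector around $\theta+h$, with the size of the sector and all bounds independent of $h$. Their germs at $\theta$ form sheaves $\Ao^\GG\supset\Eo_a^\GG$. The operator $\Ro_1$ acts on these sheaves by (\ref{eq:R}), the $h$-th component being computed from the functions $x_{h+\arg c}$.

By periodicity and compactness, the translates of $[X]_{a_1}$ form a section of $\Ao^\GG/\Eo^\GG_{a_1}$. We claim that the chains of $X-\Ro_1X$ in the directions $d+h$ can also be taken to form sections of the corresponding quotients of $\Ao^\GG$. If $\GG$ is discrete, only finitely many chains are needed up to the period. If $\GG=\RR$, then $X-\Ro_1X$ has order $b$ by Lemma \ref{le:borel}(c), and all the chains come from one periodic section.

By Remark \ref{re:lift}, applied successively over the intervals $I_{a_k}(d)$, it now suffices to show that $1-\Ro_1$ is bijective on each stalk of $\Eo_a^\GG$, $a>0$.

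\textit{Step 2. Contraction.} The reflections in $\Ro_1$ have the form $\chi=c\tau(1+O(|\tau|^\eta))$ with $|c|<1$ and $\eta>0$. So there are $\vartheta<1$ and $C$ such that, for small $|\tau|$, the inequality $|\tau'/\chi(\tau)-1|\leq|\tau|^\eta$ implies
$$|\tau'|\leq\vartheta|\tau|,\qquad|\arg\tau'-\arg\tau-\arg c|\leq C|\tau|^\eta.$$
Put $C'=C/(1-\vartheta^\eta)$ and
$$\Omega_h:=\{0<|\tau|<r,\ |\arg\tau-\theta-h|+C'|\tau|^\eta<\varepsilon\}.$$
If $\tau\in\Omega_h$, then all such $\tau'$ lie in $\Omega_{h+\arg c}$. Consider the Banach space of families with norm $\sup_h\sup_{\Omega_h}|x_h(\tau)|\exp(c_0|\tau|^{-1/a})$. By Cauchy's inequalities, the norm of $\Ro_1$ on it is at most
$$\sup_{|\tau|<r}|\tau|^{-C''}\exp\big(-c_0(\vartheta^{-1/a}-1)|\tau|^{-1/a}\big).$$
This is less than $1$ for small $r$. Every germ in $\Eo^\GG_a$ lies in such a space with $r$ as small as we wish, and $\Omega_h$ contains a sector of fixed size around $\theta+h$. So $1-\Ro_1$ is bijective on the stalk.
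\end{proof}

\section{Multisummable solutions}
We can now characterise the multisummable solutions. No assumption other than (H) is made on $P$.

\begin{Th}[Main theorem]
\label{th:main}
Assume (H). Let $u\in\Oo[[t]]_s$ be a solution of (\ref{eq:goursat}), let $A$ be admissible and let $d\in\RR$.
\begin{enumerate}
\item[(i)] We have $\Lo u\in\So_A(\Do(d))$ if and only if $\Lo f$, all $\Lo\psi_\beta$ and $Y$ belong to $\So_A(\Do(d))$. In this case $u$ is $\KK(A)$-summable in every direction of $d+\GG$.
\item[(ii)] The solution $u$ is $\KK(A)$-summable in the single direction $d$ if and only if $f$ and all $\psi_\beta$ are, and some (equivalently, every) solution of (\ref{eq:functional}) of order $q$ belongs to $\So_A(d,1)$.
\item[(iii)] Suppose that no reflection has exponent $1$, as happens when $(j,\alpha)$ is an end point in Theorem \ref{th:MY}. Choose $n$ with $\rho^n\geq q$ for all exponents $\rho$. Then the last condition in (ii) is equivalent to
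$$Y+\Ro Y+\dots+\Ro^{n-1}Y\in\So_A(d,1).$$
\end{enumerate}
\end{Th}
\begin{proof}
\textit{Step 1.} For every $\theta$ and $1\leq b<q$ we claim that
\begin{equation}
\label{eq:step1}
\Lo u\in\So_A(\theta,b)\iff\Lo f,\ \Lo\psi_\beta,\ X\in\So_A(\theta,b).
\end{equation}
The difference $P(\lambda,\partial_z)\Lo u-\Lo f$ is a polynomial in $\lambda$ with coefficients in $\Oo$. The traces $\partial_z^\beta u(\cdot,0)$ equal $\psi_\beta$ for $\beta<\alpha$. For $\alpha\leq\beta<N$ they differ by polynomials from the traces of $w$, which are related to $X$ by the invertible system (\ref{eq:traces}). So the implication $\Rightarrow$ follows from Lemma \ref{le:basic}(b), and it holds for any $A$. The implication $\Leftarrow$ follows from Lemma \ref{le:trace}.

\textit{Step 2.} For every vector series $X$ of order $q$ we claim that
\begin{equation}
\label{eq:step2}
X\in\So_A(\Do(d))\iff X-\Ro X\in\So_A(\Do(d)).
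\end{equation}
Let $(\theta,b)\in\Do(d)$, and let $\chi_{mi}$ have exponent $\rho$. If $\rho b\geq q$, then $\Ro_{mi}X$ has order $b$. If $\rho b<q$ and $X\in\So_A(\theta',\rho b)$ for all $\theta'\in\Theta_{\rho b}$, then
$$\Ro_{mi}X\in\So_{A/\rho}(\theta,b)\subseteq\So_A(\theta,b)$$
by Lemma \ref{le:basic} and admissibility. This proves $\Rightarrow$.

For $\Leftarrow$ we use descending induction over the finitely many $b$ with $\Theta_b\neq\emptyset$. By the induction hypothesis and the previous paragraph, $(\Ro-\Ro_1)X\in\So_A(\theta,b)$ for $\theta\in\Theta_b$. Hence the same holds for $X-\Ro_1X$. Since $\Theta_b+\GG=\Theta_b$, Lemma \ref{le:neumann} completes the induction.

\textit{Step 3.} Part (i) follows from (\ref{eq:functional}), (\ref{eq:step1}), (\ref{eq:step2}) and Lemma \ref{le:borel}(d). By (\ref{eq:step2}), two solutions of (\ref{eq:functional}) of order $q$ differ by an element of $\So_A(d,1)$. So (ii) is (\ref{eq:step1}) with $b=1$. In case (iii) we have $X=\sum_{k<n}\Ro^kY+\Ro^nX$, and $\Ro^nX$ has order $1$.
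\end{proof}

Next we give conditions in terms of analytic continuation of the data. Put
\begin{gather*}
T(d):=\{\theta\colon(\theta,b)\in\Do(d)\ \text{for some}\ b\},\\
\Sigma(d):=\{(\theta+\arg\lambda_m)/q_m\colon(\theta,b)\in\Do(d),\ q_m>b\}+2\pi\ZZ.
\end{gather*}

\begin{Th}
\label{th:suff}
Assume (H), and let $T=T(d)$ and $\Sigma=\Sigma(d)$. Suppose that
\begin{equation}
\label{eq:data}
\Bo_sf\in\Oo^{K,qK}(\hat S_T\times\hat S_\Sigma),\qquad\Bo_s\psi_\beta\in\Oo^K(\hat S_T),\qquad\varphi_k\in\Oo^{qK}(\hat S_\Sigma)
\end{equation}
for all $\beta<\alpha$ and $k<j$. Then every solution $u\in\Oo[[t]]_s$ of (\ref{eq:goursat}) is $\KK(A_P)$-summable in the direction $d$.
\end{Th}
\begin{proof}
Let $(\theta,b)\in\Do(d)$. By Lemma \ref{le:borel}(b), $\Lo f$ and $\Lo\psi_\beta$ belong to $\So_{\{q\}}(\theta,1)\subseteq\So_{A_P}(\theta,b)$.

The series $G$ is a combination, with Laurent polynomial coefficients, of $1$ and of $\Lo_2f$, $\Lo_2\varphi_k$, $\Lo_2\psi_\beta$. Each of these transforms, divided by $\tau\sigma$, satisfies the hypothesis of Lemma \ref{le:two}. The components of $Y$ are combinations, with convergent coefficients, of derivatives of $G$ at the points $(\tau,\sigma_m(\tau))$ and $(\chi_{mi}(\tau),\sigma_m(\tau))$.

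We apply Lemma \ref{le:two} with $\mu\in\{1,\rho\}$ and $\nu=1/q_m$. We have $\max\{1/\mu,q_m/q\}\leq1\leq b$, and the conditions on directions hold by the definitions of $T$ and $\Sigma$. The resulting orders $q$, $q/\rho$ and $q_m$ lie in $A_P$ whenever they exceed $1$. So $Y\in\So_{A_P}(\Do(d))$, and Theorem \ref{th:main}(i) applies.
\end{proof}

\begin{Cor}
Assume (H) and $\GG\neq\RR$. If $f=0$, the $\psi_\beta$ converge and the $\varphi_k$ are algebraic, then every solution in $\Oo[[t]]_s$ is $\KK(A_P)$-summable in all but finitely many directions modulo $2\pi$.
\end{Cor}
\begin{proof}
The functions $\Bo_s\psi_\beta$ are entire with growth of order at most $K$. The $\varphi_k$ have finitely many singular directions. Modulo $2\pi$, the set $\Sigma(d)$ consists of the values at $d$ of finitely many nonconstant affine functions.
\end{proof}

In the case of one slope we obtain a corrected and strengthened form of the summability statements in \cite[Theorems 4 and 5]{Mi21}.

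\begin{Cor}
\label{co:one}
Assume (H). Suppose that $K$ is the only finite positive slope of the Newton polygon, and that the leading coefficients of the roots of exponent $q$ have arguments in $\eta+\frac{2\pi}{p}\ZZ$. Put $T=d+\frac{2\pi}{p}\ZZ$ and $\Sigma=(T+\eta)/q$, and let $u\in\Oo[[t]]_s$ solve (\ref{eq:goursat}).
\begin{enumerate}
\item[(a)] The solution $u$ is $K$-summable in all directions of $T$ if and only if $f$ and all $\psi_\beta$ are, and $\Bo^qY\in\Oo^K(\hat S_T)$.
\item[(b)] This is the case if (\ref{eq:data}) holds.
\item[(c)] If $f=0$ and all $M$ roots have exponent $q$, then (\ref{eq:data}) is also necessary.
\end{enumerate}
\end{Cor}
\begin{proof}
Monodromy multiplies the leading coefficients by $e^{2\pi iq}$, so $pq\in\ZZ$ and $\Sigma$ is $2\pi$-periodic. Every reflection has $\rho=1$ or $\rho\geq q$. Hence $A_P=\{q\}$, and for $\theta\in T$ we have $\Do(\theta)\subseteq T\times\{1\}$ and $\Sigma(\theta)\subseteq\Sigma$. So (a) and (b) follow from Theorems \ref{th:main} and \ref{th:suff}.

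For (c), write $P\Lo_2u=X'+Z'$, where $X'$ collects the terms with nonnegative powers of $\zeta$. The coefficients of $X'$ are combinations of the series $\Lo(\partial_z^\beta u(\cdot,0))$, so they lie in $\So_{\{q\}}(\theta,1)$ for $\theta\in T$. The part $Z'$ is a polynomial in $\lambda$ of degree less than $M$. Hence it is the interpolation polynomial of $-X'$ at all $M$ roots.

Each root, written as $\tau(\sigma)$, maps $\Sigma$ into $T$. By Lemma \ref{le:basic}(c), the coefficients of $Z'$ lie in $\So_{\{1\}}(\delta,1/q)$ for $\delta\in\Sigma$. Up to polynomials in $\zeta$, they determine the Laplace transforms in $z$ of $\partial_t^ku(0,z)$, $k<M$, through a triangular system like (\ref{eq:traces}). By Lemma \ref{le:borel}(b) these functions belong to $\Oo^{qK}(\hat S_\Sigma)$. The condition on the $\psi_\beta$ is immediate.
\end{proof}

\begin{Rem}
Theorem 4 of \cite{Mi21} also asserts the continuation of $\Bo_su$ in both variables, for $P$ monic in $\lambda$. This too becomes correct when the direction $d$ is replaced by $T$. Under (\ref{eq:data}), the second formula in (\ref{eq:pair}) and Lemma \ref{le:two} give $Z\in\So_{\{1\}}(\delta,1/q)$ for $\delta\in\Sigma$. So all the Cauchy data $\partial_t^ku(0,z)$, $k<M$, lie in $\Oo^{qK}(\hat S_\Sigma)$. After subtracting them we can use \cite[Lemma 2]{Mi21}, by which the Borel transformed Cauchy problem with zero data preserves the class $\Oo^{K,qK}(\hat S_T\times\hat S_\Sigma)$.
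\end{Rem}

\section{Optimality of the conditions}
In this section we show that the invariance under reflections, which we required of directions and of levels, is forced by the problem.

\begin{Th}
\label{th:opt}
Assume (H) and (T), and let $v=0$.
\begin{enumerate}
\item[(a)] Let $\Theta\subseteq\RR$ be closed and $2\pi$-periodic, with $\Theta+\GG\neq\Theta$. Then there is $f$, polynomial in $z$ and $K$-summable in every direction of $\Theta$, such that in some direction of $\Theta$ the solution is not multisummable with any levels.
\item[(b)] Let $A\subset(1,q]$ be finite. Suppose that $1<a/\rho\notin A$ for some $a\in A$ and the exponent $\rho$ of some reflection. Then there is $f$, polynomial in $z$ and $\KK(A)$-summable in all but finitely many directions modulo $2\pi$, such that the solution is $\KK(A)$-summable in no direction of some open interval.
\end{enumerate}
\end{Th}
\begin{proof}
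\textit{Step 1. Prescribing $Y$.} Let $Y$ be a vector of power series of order $q$, vanishing to high order at $0$. Let $P_-$ be the monic factor of $P(\lambda,\cdot)$ whose roots are the $\alpha$ roots that are not large. Its coefficients are meromorphic in $\tau$. It does not vanish along the large roots. By Lemma \ref{le:roots}, $P/P_-$ does not vanish along the fast roots, so $P_-$ vanishes there to the same order as $P$. Put
$$G:=-\zeta^{-N}P_-\,\Io_\zeta(\zeta^NY/P_-).$$
Then $\Io_\lambda G=0$, $\Io_\zeta G=-Y$ and $G\in\tau\sigma\CC[[\tau]][\sigma]$. So $G=\Lo_2f$ for some $f$ which is polynomial in $z$ and gives the right-hand side $Y$ in (\ref{eq:functional}). Moreover $\Lo f\in\So_A(\theta,1)$ whenever $Y\in\So_A(\theta,1)$.

\textit{Step 2. Isolating a reflection.} Let $\Ro''$ be a sum of some terms of (\ref{eq:R}), including $\Ro_{mi}$. Regard a scalar series $F$ as a polynomial of degree $0$ in $\zeta$. We claim that $F\circ\chi_{mi}$ is a combination, with convergent coefficients, of the components of finitely many vectors $\Ro''(\tau^nF)$, $n\geq0$.

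Let $\mu_k$ be the multiplicity of the fast root $\lambda_k(\zeta)$. At $\zeta=\zeta_m$ we have
$$\Ro''F=\sum_k\sum_{l<\mu_k}L_{kl}(\tau)\,(\partial_\tau^lF)\circ\chi_{mk},$$
where $k$ runs over the indices for which $\Ro_{mk}$ occurs in $\Ro''$. By Hermite's formula, $L_{i,\mu_i-1}$ is a nonzero multiple of the product, over all fast roots, of $(\lambda-\lambda_k(\zeta_m))^{\mu_k}$, with one factor $\lambda-\lambda_i(\zeta_m)$ removed. It is nonzero, since $\lambda$ is a slow root over $\zeta_m$. The series $\chi_{mk}$ are distinct for distinct $k$. Write
$$\frac{\prod_k(x-\chi_{mk})^{\mu_k}}{x-\chi_{mi}}=\sum_n\Pi_n(\tau)x^n.$$
Then $\sum_n\Pi_n\Ro''(\tau^nF)$ at $\zeta=\zeta_m$ is a nonzero multiple of $F\circ\chi_{mi}$, which proves the claim.

In both remaining steps we choose a scalar series $E$, a large $n$ and a partial sum $\Ro'$ of (\ref{eq:R}), and we put
$$X_0=\tau^nE,\qquad Y=X_0-\Ro'X_0.$$
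Monodromy permutes the terms of (\ref{eq:R}). It preserves $\rho$, and it preserves $c$ when $\rho=1$. So for our choices of $\Ro'$ the vector $Y$ is unramified. Let $f$ be given by Step 1, and let $X$ come from the corresponding solution. Then $W:=X-X_0$ satisfies
\begin{equation}
\label{eq:W}
W-\Ro W=(\Ro-\Ro')X_0.
\end{equation}

\textit{Step 3. Proof of (a).} For $F$ of order $q$ let $r(F)\in(0,\infty]$ be the radius of convergence of $\Bo^qF$. It is the supremum of those $r$ for which $[F]_q$ has a periodic system of representatives with differences $O(\exp(-(r/|\tau|)^{1/q}))$. One inequality follows from (\ref{eq:trunc}) with short end points in closely spaced directions. The other follows from the Cauchy--Heine formula for the coefficients. Hence $r$ is not decreased by differentiation or by multiplication by convergent series. For $\chi\sim c\tau^\rho$ we have $r(F\circ\chi)=r(F)/|c|$ if $\rho=1$, and $r(F\circ\chi)=\infty$ if $\rho>1$. In particular $r(\Ro F)\geq r(F)/\vartheta$ for a fixed $\vartheta<1$.

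Let $\Ro'$ consist of the terms with $\rho=1$ and $\Theta+\arg c\subseteq\Theta$. By assumption some terms with $\rho=1$ remain. Among their coefficients $c$ choose one, $c_0$, of maximal modulus, and let $\Ro_0$ be the sum of the terms with $\chi\sim c_0\tau$. Choose $d\in\Theta$ with $d':=d+\arg c_0\notin\Theta$, and put
$$E=\sum_k\Gamma(1+qk)(e^{-id'}\tau)^k.$$
Then $r(E)=1$, and $d'$ is the only singular direction of $E$. So $Y\in\So_{\{q\}}(\theta,0)$ for all $\theta\in\Theta$, and $f$ is as required.

By Step 2 we can choose an arbitrarily large $n$ with $r(\Ro_0X_0)=1/|c_0|$. The series $\Ro_0X_0$ is summable in every direction other than $d$. So its Borel transform is singular at $\xi_0=e^{id}/|c_0|$.

By (\ref{eq:W}), $r(W)\geq\min\{r(W)/\vartheta,1/|c_0|\}$. Hence $r(W)\geq1/|c_0|$ and $r(\Ro W)>1/|c_0|$. Now $X-\Ro_0X_0$ is the sum of $X_0$, of $\Ro W$, and of the remaining terms on the right of (\ref{eq:W}). Each of these either has radius greater than $1/|c_0|$ or is summable in the direction $d$. So $\Bo^qX$ is singular at $\xi_0$, and we conclude by Remark \ref{re:sing} and the implication $\Rightarrow$ of (\ref{eq:step1}).

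\textit{Step 4. Proof of (b).} For the given $a$, take the smallest exponent $\rho$ with the stated property. Put $a'=a/\rho$, and let $a_k>a'>a_{k+1}$ be its neighbours in $A\cup\{1\}$. Let $\Ro'$ consist of the terms of exponent less than $\rho$, and let $E=\sum_l\Gamma(1+al)\tau^l$. By minimality of $\rho$, $Y\in\So_A(\theta,0)$ for all but finitely many directions, so $f$ is as required.

The right-hand side of (\ref{eq:W}) has order $a'$. By Step 2 we can choose an arbitrarily large $n$ for which it does not have order $a_{k+1}$, since otherwise $E$ would have order $\rho a_{k+1}<a$. For this $n$ the series $W$ does not have order $a_{k+1}$ either.

On the other hand, $W$ has order $a'$. Indeed, let $\rho_0$ be the least exponent greater than $1$. If $W$ has order $a''>a'$, then $W-\Ro_1W$ has order $\max\{a',a''/\rho_0\}$. By Lemmas \ref{le:neumann} and \ref{le:borel}(c) so does $W$. Starting from $a''=q$, we reach $a'$ in finitely many steps.

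Suppose that $u$ is $\KK(A)$-summable in a dense set of directions. Then $W\in\So_A(\theta,1)$ for a dense set of $\theta$. By Lemma \ref{le:basic}(d), $W\in\So_{\{a'\}}(\theta,a_{k+1})$ for every $\theta$. So $W$ has order $a_{k+1}$ by Lemma \ref{le:borel}(c), which is a contradiction.
\end{proof}

In the next two examples these effects can be computed directly.

\begin{Ex}
\label{ex:directions}
Let $P=(\partial_t-\partial_z^2)(\partial_t-c\,\partial_z^2)$, $(j,\alpha)=(1,2)$, $s=1$, $f=0$, and
$$u(0,z)=\sum_{n\geq1}x_n\frac{z^{2n}}{(2n)!},\qquad u(t,0)=\sum_{n\geq1}y_n\frac{t^n}{n!},\qquad\partial_zu(t,0)=0.$$
The Toeplitz determinants are $\pm(1-c^n)/(1-c)$, so (H) and (T) hold for $0<|c|<1$. The solution is $u=\sum u_{k\beta}t^kz^{2\beta}/(k!(2\beta)!)$ with $u_{00}=0$ and
$$u_{k\beta}=\frac{(1-c^k)y_n+(c^k-c^n)x_n}{1-c^n},\qquad n=k+\beta\geq1.$$
Indeed, this is a function of $n$ plus $c^k$ times a function of $n$, and it has the required values for $k=0$ and for $\beta=0$. Put
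$$B(t):=\Bo_1\partial_z^2u(t,0)=\sum_k\frac{u_{k1}t^k}{(2k)!},\qquad h(t):=\sum_k(2k+1)(2k+2)t^k=\frac{2(1+3t)}{(1-t)^3}.$$

(a) Let $c=-1/2$, $x_n=0$ and $y_n=(-1)^n(2n)!$. Then $\Bo_1v=-t/(1+t)$, so the hypotheses of \cite[Theorem 4]{Mi21} hold with $d=\eta=0$ and $p=2$. However,
$$B(t)=-h(-t)-\sum_{r\geq1}(c^r-c^{r-1})h(-c^rt)$$
has a pole at $t=2$. So $u$ is not summable in the direction $0$.

(b) Let $0<|c|<1$ with $\arg c\notin\pi\QQ$. Take $y_n=0$ and $u(0,z)=z^2/(1-z^2)$. Then
$$B(t)=(1-c)\sum_{r\geq0}c^rh(c^{r+1}t).$$
The poles $c^{-r-1}$ have dense arguments, so $u$ is multisummable in no direction.

(c) Condition (H) cannot be dropped from Theorem \ref{th:suff}. Take $|c|=1$, not a root of unity, such that $|1-c^n|\leq1/(2n)!$ for all $n$ in an infinite lacunary set $\mathcal N$. Put $y_n=0$, and $x_n=(1-c^n)(2n)!$ for $n\in\mathcal N$, $x_n=0$ otherwise. The data are entire of exponential type and $u\in\Oo[[t]]_1$. But
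$$B(t)=(1-c)\sum_{n\in\mathcal N}2n(2n-1)(ct)^{n-1}$$
has the unit circle as a natural boundary.
\end{Ex}

\begin{Ex}
\label{ex:levels}
Let $n\geq3$ and consider
$$(\partial_t-\partial_z^n)(\partial_t-\partial_z^{2n})u=0,\qquad u(0,z)=\frac{z^{2n}}{1-z^n},\qquad\partial_z^\beta u(t,0)=0\quad(\beta<2n).$$
Here $(j,\alpha)=(1,2n)$ and $q=n$, conditions (H) and (T) hold, and every reflection is $\tau\mapsto\tau^2$. So $A_P$ consists of the numbers $n/2^r>1$, $r\geq0$, whereas the slopes are $1/(2n-1)$ and $1/(n-1)$. For every $d\notin\pi\QQ$, the solution is $\KK(A_P)$-summable in the direction $d$, and none of these levels can be removed.
\end{Ex}
\begin{proof}
Summability follows from Theorem \ref{th:suff}, because $\Sigma(d)$ consists of directions $(2^rd+2\pi l)/n$, which avoid the poles.

Put $x_0=x_1=0$ and $x_\beta=(n\beta)!+x_{\lceil\beta/2\rceil}$ for $\beta\geq2$. The solution is
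$$u=\sum_{k,\beta}\big(x_{k+\beta}-x_{k+\lceil\beta/2\rceil}\big)\frac{t^kz^{n\beta}}{k!(n\beta)!}.$$
Indeed, the two parts depend only on $k+\beta$ and on $2k+\beta$, so each is annihilated by one factor of the operator. The series $V:=\Lo(\partial_z^{2n}u(\cdot,0))=\sum_\beta(x_{\beta+1}-x_\beta)\tau^\beta$ satisfies
$$V(\tau)=E(\tau)+V(\tau^2),\qquad E(\tau):=(\tau^{-1}-1)\sum_{\beta\geq2}(n\beta)!\,\tau^\beta.$$
By Lemma \ref{le:borel}(b), $E\in\So_{\{n\}}(\theta,0)$ for $\theta\notin2\pi\ZZ$, and $E\notin\So_{\{n\}}(0,b)$ for $b<n$. In particular $E$ and $V$ have no order smaller than $n$, so $n$ cannot be removed from $A_P$.

Let $a=n/2^r>1$ with $r\geq1$, put $A=A_P\setminus\{a\}$, and suppose that $V\in\So_A(d,1)$. For large $k$ we have $V=\sum_{l<k}E(\tau^{2^l})+V(\tau^{2^k})$, where the last term has order $1$. All terms with $l\neq r$ lie in $\So_A(d,1)$, and hence so does $E(\tau^{2^r})$. By Lemma \ref{le:basic}(d), $E(\tau^{2^r})\in\So_{\{a\}}(\theta,a')$ for some $a'<a$ and all $|\theta-d|\leq\pi a/2$. This interval is longer than $2\pi/2^r$, so it contains a point of $2^{1-r}\pi\ZZ$. Then $E\in\So_{\{n\}}(0,2^ra')$, which is a contradiction.
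\end{proof}

\section{Final remarks}
When some reflection has exponent $1$, the criterion for a single direction involves a solution of (\ref{eq:functional}), while the criterion in terms of the finite expression $Y$ involves a whole orbit. Theorem \ref{th:opt}(a) shows that the directions $d+\GG$ cannot be avoided in a condition of the latter kind.

If $\GG=\RR$, Theorem \ref{th:main}(i) becomes a criterion for convergence. We have shown only by an example that rational data may then give a solution which is summable in no direction, and we do not know whether this happens for every such operator. In that example the poles of the Borel transform are very sparse, so a weaker summation method may apply in almost every direction.

We have not treated problems without the Fredholm property. By Example \ref{ex:directions}(c), any result for them must involve further conditions of an arithmetic nature.

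\end{document}
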